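\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}{Question}

\begin{document}

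\title[Principal bundles over $\A^1$]{The anisotropic locus and the classification of exotic principal bundles over $\A^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a simple simply-connected group scheme over an arbitrary affine scheme $U$, and let $N\subset U$ be the closure of the set of points at which $\bG$ is anisotropic. We show that two $\bG$-bundles over $\P^1_U$, trivialized along the zero section, are isomorphic over $\A^1_U$ if and only if they are isomorphic over $\P^1_N$. For local $U$ this classifies the bundles over $\A^1_U$ that are trivial away from a subscheme finite over $U$. We also give a necessary and sufficient criterion of triviality for all reductive group schemes. The main step is to construct polynomial paths in a group scheme whose fibers are isotropic, even though it may have no proper parabolic subgroup scheme Zariski locally.
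\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Horrocks~\cite{Hor}, a vector bundle over the affine line over a local ring is trivial once it extends to the projective line. Analogues for principal bundles are central to the work on the Bass--Quillen problem and on the Grothendieck--Serre conjecture. Let $U$ be an affine scheme and $\bG$ a simple simply-connected $U$-group scheme.

\begin{question}\label{q1}
Which $\bG$-bundles over $\A^1_U$, among those trivial away from a subscheme finite over $U$, are trivial?
\end{question}

Panin, Stavrova, and Vavilov~\cite[Thm.~1.3]{PSV} showed, for certain $U$, that all of them are trivial if $\bG$ has a proper parabolic subgroup scheme. The strongest result of this kind known to us is due to \v{C}esnavi\v{c}ius and Fedorov~\cite[Thm.~4.2]{CF}. It allows any affine $U$ and reductive $\bG$, provided that each simple factor has a proper parabolic subgroup scheme Zariski locally.

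In the opposite direction, Fedorov~\cite{Fed} discovered non-trivial, or \emph{exotic}, bundles. He took $U$ regular and local over an infinite field, and $\bG$ anisotropic at the generic point. He proved that a bundle is then trivial exactly when its extension to $\P^1_U$ has trivial closed fiber, and that this can fail.

These results do not cover a group scheme that is generically isotropic but has no proper parabolic subgroup scheme. Over regular local rings such group schemes are conjectured not to exist, and for this reason the answer in~\cite[Thm.~1]{Fed} is complete only conjecturally. Over singular rings they do exist (Example~\ref{ex}). The existence of exotic bundles also raises a finer question.

\begin{question}\label{q2}
When are two bundles as in Question~\ref{q1} isomorphic?
\end{question}

We answer Question~\ref{q1} (Theorem~\ref{th:triv}) and, for bundles trivialized along the zero section, Question~\ref{q2} (Theorem~\ref{th:class}). No assumption is made on the affine scheme $U$. Both answers depend only on the set of points at which the fiber of $\bG$ is anisotropic.

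\subsection{Polynomial paths}
As in~\cite{FP,Fed}, we trivialize a bundle by modifying it along a divisor. This requires lifting points of an affine Grassmannian from the closed fiber, which is usually done with the unipotent radicals of parabolic subgroup schemes. We use instead morphisms $\A^1_U\to\bG$. We show that if all the fibers of $\bG$ are isotropic, then such morphisms pass through the unit section in every direction, and that this suffices to lift all elements of unipotent radicals (Theorem~\ref{th:paths}).

Several ingredients are borrowed. A family of paths in every direction is a dominating spray in the sense of Gromov~\cite{Gro}. The dilation and patching arguments go back to Quillen~\cite{Qui}. Lifting norms from maximal tori is a standard device in weak approximation, see~\cite{Har}. Proposition~\ref{pr:lift} is modeled on the theorem of Tits on unbounded open subgroups, see~\cite{Pra}.

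\section{Main results}
\subsection{Conventions}
Rings are commutative and need not be Noetherian. Bundles are right torsors. A group scheme is \emph{simple} if it is semi-simple and its geometric fibers have connected Dynkin diagrams. A simple $U$-group scheme $\bG$ is \emph{isotropic at $x\in U$} if the $k(x)$-group $\bG_x$ contains $\Gm$, and \emph{anisotropic at $x$} otherwise. The \emph{anisotropic locus} $N(\bG)$ is the closure of the set of points at which $\bG$ is anisotropic, with the reduced scheme structure. If it is empty, we call $\bG$ \emph{everywhere isotropic}.

The coordinate on $\A^1$ is $t$, and $s=t^{-1}$. For a bundle $\cE$ over $\P^1_U$ we write $\cE_x$ for its restriction to $\P^1_x$. A \emph{framed} bundle over $\A^1_U$ or $\P^1_U$ is a bundle with a trivialization along $0\times U$. Isomorphisms and trivializations of framed bundles are required to respect the framings.

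\subsection{Principal bundles over affine lines}
A bundle $\cE$ as in Question~\ref{q1} can be glued with a trivial bundle to give a bundle $\hat\cE$ over $\P^1_U$ that is trivial along $\infty\times U$. The adjoint group of a reductive $U$-group scheme $\bG$ has the form $\Res_{U'/U}\bG'$, where $U'$ is finite \'etale over $U$ and $\bG'$ is simple~\cite[Exp.~XXIV, Prop.~5.10]{SGA3}. Thus a $\bG$-bundle $\hat\cE$ over $\P^1_U$ induces a $\bG'$-bundle $\hat\cE'$ over $\P^1_{U'}$.

\begin{theorem}\label{th:triv}
Let $U$ be an affine scheme, $\bG$ a reductive $U$-group scheme, and $\hat\cE$ a $\bG$-bundle over $\P^1_U$ trivial along $\infty\times U$. Then $\hat\cE$ is trivial over $\A^1_U$ if and only if $\hat\cE'_x$ is trivial for all $x\in N(\bG')$.
\end{theorem}

For simple $\bG$ the condition says that $\hat\cE_x$ is trivial for all $x\in N(\bG)$. In the local case we obtain three possibilities, which are now exhaustive.

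\begin{corollary}\label{cor:tri}
Let $U$ be any local scheme, with closed point $u$. Let $\bG$ be simple, and let $\cE$ and $\hat\cE$ be as above.

{\rm(i)} If $\hat\cE_u$ is trivial, then $\cE$ is trivial.

{\rm(ii)} If $\bG$ is everywhere isotropic, then $\cE$ is trivial.

{\rm(iii)} If $\bG$ is anisotropic at some point of $U$ and $\hat\cE_u$ is non-trivial, then $\cE$ is non-trivial.

\noindent If $U$ is regular, the hypothesis of {\rm(ii)} holds as soon as $\bG$ is isotropic at the generic point.
\end{corollary}
\begin{proof}
Part (i) is known, see (F1) below. Parts (ii) and (iii) follow from the theorem, because a non-empty closed subset of $U$ contains $u$. The scheme of proper parabolic subgroups is projective, so a rational point of its generic fiber can be specialized to any point of a regular scheme along a chain of discrete valuations. This gives the last claim.
\end{proof}

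The next theorem is our main result.

\begin{theorem}\label{th:class}
Let $U$ be an affine scheme, $\bG$ a simple simply-connected $U$-group scheme, and $N=N(\bG)$.

{\rm(i)} Two framed $\bG$-bundles over $\P^1_U$ are isomorphic over $\A^1_U$ if and only if they are isomorphic over $\P^1_N$.

{\rm(ii)} If $U$ is local, then every framed $\bG$-bundle over $\P^1_N$ extends to a framed bundle over $\P^1_U$ that is trivial away from a subscheme of $\A^1_U$ finite and \'etale over $U$.
\end{theorem}

\begin{corollary}
If $U$ is local, then $\cE\mapsto\hat\cE|_{\P^1_N}$ is a bijection from the isomorphism classes of framed $\bG$-bundles over $\A^1_U$ that are trivial away from a subscheme finite over $U$ to the isomorphism classes of framed $\bG$-bundles over $\P^1_N$. \qed
\end{corollary}

\subsection{Examples}
We first show that being everywhere isotropic is strictly weaker than having a proper parabolic subgroup scheme, already over a normal local ring.

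\begin{example}\label{ex}
Let $X$ be the real affine threefold
\[
x^2+y^2+z^2+(1+w^2)^2=0,
\]
and let $R$ be its local ring at the singular closed point $o$, given by $x=y=z=1+w^2=0$. Let $\mathbb H$ be the algebra of quaternions and $\bG=SL_1(\mathbb H)_R$. At a point of $X$, either $w^2=-1$ or $q=(1+w^2)+xi+yj+zk$ is a non-zero quaternion of norm zero. Hence $\mathbb H$ splits over every residue field, and Corollary~\ref{cor:tri}(ii) applies to $\bG$.

However, $\mathbb H\otimes R$ is not split, so $\bG$ has no proper parabolic subgroup scheme. Indeed, let $Q$ be the conic of two-dimensional right ideals $\mathfrak a$ of $\mathbb H$, and define $\tilde X\subset Q\times X$ by the condition $q\in\mathfrak a$. The real part is a non-zero linear form on every $\mathfrak a$, so $\tilde X$ is a torsor under a line bundle over $Q\times\A^1_w$. Thus $\tilde X$ is smooth and $\Pic\tilde X=\Pic Q$. Since $Q$ has no real points, every line bundle on $\tilde X$ has even degree on the fiber $\tilde X_o=Q_{\mathbb C}$. If $\mathbb H\otimes R$ were a matrix algebra, the tautological ideal over $\tilde X\times_X\spec R$ would have the form $L\oplus L$, with $L$ of degree $-1$ on $\tilde X_o$. As $L$ extends to the smooth variety $\tilde X$, this is a contradiction.
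\end{example}

Next, we determine when exotic bundles exist over regular schemes.

\begin{theorem}\label{th:reg}
Let $U$ be a connected regular affine scheme over a field. Let $\bG$ be a simple simply-connected $U$-group scheme that is isotropic at some point of $U$; this is automatic if $\dim U\ge2$. Then all generically trivial $\bG$-bundles over $\A^1_U$ are pullbacks from $U$ if and only if $\bG$ is isotropic at the generic point of $U$.
\end{theorem}

For $\bG$ with a proper parabolic subgroup scheme the positive statement is known, see~\cite{Ces2}. The negative statement extends~\cite[Cor.~2.3]{Fed}; for constant groups see also~\cite{BS}. In~\cite[Remarks~2.6]{Fed} exotic bundles are expected to exist for every non-special simple group. Among simply-connected groups in characteristic zero there is exactly one exception.

\begin{corollary}\label{cor:spin}
Let $G$ be a simple simply-connected group over an algebraically closed field $k$ of characteristic zero. There are a regular local $k$-scheme $U$ and a $G$-bundle over $\A^1_U$ that is not a pullback from $U$ if and only if $G$ is not isomorphic to $SL(n)$, $Sp(2n)$, or $Spin(10)$.
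\end{corollary}

\subsection{Other divisors}
The following criterion completes~\cite[Thm.~4]{Fed}. It requires neither regularity nor a rational point on $Y_u$.

\begin{theorem}\label{th:Y}
Let $U$ be a semi-local affine scheme and $\bG$ a simple simply-connected $U$-group scheme. Let $Y\subset\P^1_U$ be finite \'etale over $U$ and disjoint from $0\times U$. Let $\cE$ be a $\bG$-bundle over $\P^1_U$ trivial along some section. Then $\cE$ is trivial over $\P^1_U-Y$ if and only if, for every closed point $u\in U$, either $\cE_u$ is trivial or $Y_u\not\subset N(\bG_Y)$.
\end{theorem}

\subsection{Paths}
A \emph{path} in $\bG$ over a ring $A$ is an element $g(t)\in\bG(A[t])$ with $g(0)=1$. Its \emph{velocity} is $g'(0)\in\fg:=\Lie\bG$. For a co-character $\lambda:\Gm\to\bG$ we denote by $\bU_\lambda$ the unipotent radical of the associated parabolic subgroup scheme. Its points are those $u$ for which $u(t):=\lambda(t)u\lambda(t)^{-1}$ is a path.

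\begin{theorem}\label{th:paths}
A simple simply-connected group scheme $\bG$ over a ring $A$ is everywhere isotropic if and only if every element of $\fg$ is the velocity of a path over $A$. In this case, for every surjection $C'\to C$ of $A$-algebras and every co-character $\lambda$ of $\bG_C$, all elements of $\bU_\lambda(C)$ lift to $\bG(C')$.
\end{theorem}

\subsection{Relation to a conjecture of Colliot-Th\'el\`ene and Panin}
This conjecture predicts that a reductive group scheme over a regular local ring has a parabolic subgroup scheme of a given type whenever its generic fiber does; see~\cite{PG} for recent work on quadratic forms. For regular $U$, Corollary~\ref{cor:tri}(ii) would follow from it and from~\cite{CF}. We neither use nor prove the conjecture. Example~\ref{ex} shows that our results for general $U$ cannot be reached by producing parabolic subgroup schemes Zariski locally.

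\subsection{Organization of the paper}
Section~\ref{s:gen} collects known facts. Theorem~\ref{th:paths} is proved in Section~\ref{s:paths}, Theorems~\ref{th:Y} and~\ref{th:triv} in Section~\ref{s:triv}, and Theorem~\ref{th:class} in Section~\ref{s:class}. Section~\ref{s:reg} deals with regular schemes.

\section{Generalities on principal bundles}\label{s:gen}
\subsection{Modifications}
Let $Y\subset\P^1_U$ be finite \'etale over $U$ and disjoint from $0\times U$. The formal neighborhood of $Y$ is $D_Y=\spec\cO(Y)[[z]]$; set $\dot D_Y=\spec\cO(Y)((z))$. For $Y=\infty\times U$ we take $z=s$. Bundles over $\P^1_U-Y$ and over $D_Y$ can be glued along $\dot D_Y$, see~\cite[Prop.~4.4]{Fed}. Elements of $\bG(D_Y)$ will be called \emph{integral}. By smoothness, a bundle trivial over $Y$ is trivial over $D_Y$.

Let $\sigma$ be a trivialization of $\cE$ over $D_Y$, and let $e\in\bG(\dot D_Y)$. The \emph{modification} $\cE^e$ is the bundle that equals $\cE$ away from $Y$ and for which $\sigma e$ is a trivialization over $D_Y$. The modification of the trivial bundle by $g$ is denoted by $\cE_g$. Its trivializations over an open subset $V\supset Y$ are the elements $\gamma\in\bG(V-Y)$ such that $\gamma^{-1}g$ is integral.

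\subsection{Known results}
Let $\bG$ be reductive over a ring $A$, and let $G$ be reductive over a field $k$.
\begin{itemize}
\item[(F1)] If $A$ is semi-local, a $\bG$-bundle over $\P^1_A$ with trivial closed fibers is a pullback from $\spec A$~\cite[Prop.~3.1]{CF}.
\item[(F2)] If $A$ is semi-local, the restrictions of a $\bG$-bundle over $\P^1_A$ to any two sections are isomorphic (\cite[Thm.~1.2]{PS}, \cite[Sect.~3]{CF}).
\item[(F3)] A $\bG$-bundle over $\A^1_A$ is a pullback from $\spec A$ if this is so over each local ring of $A$ (Quillen patching, see~\cite[Cor.~5.1.5]{Ces1}).
\item[(F4)] A generically trivial $G$-bundle over $\A^1_k$ is trivial. A $G$-bundle over $\P^1_k$ that is trivial at a rational point is induced from $\cO(1)$ by a co-character $\lambda$ of $G$~\cite[Sect.~3]{Gil1}. For semi-simple $G$ it is trivial if and only if $\lambda$ is trivial, hence if and only if the induced $G^{\rm ad}$-bundle is trivial.
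\item[(F5)] If $G$ is simple and anisotropic, then $G(k((z)))=G(k[[z]])$ (see~\cite{Pra} and~\cite[Sect.~6]{Fed}). If $G$ is simple and simply-connected, and $\lambda$ is a non-trivial co-character, then every element of $G(k((z)))$ is a product of elements of $\bU_{\pm\lambda}(k((z)))$ times an element of $G(k[[z]])$~\cite[Lemme~4.5]{Gil2}.
\end{itemize}
Recall also that over a local ring $\bU_\lambda$ is isomorphic, as a pointed scheme, to an affine space~\cite[Exp.~XXVI, Cor.~2.5]{SGA3}.

\begin{lemma}\label{lm:integral}
Let $\bG$ be simple over $A$, and let $I$ be the ideal of $N(\bG)$. Then the image in $\bG((A/I)((z)))$ of any $g\in\bG(A((z)))$ is integral.
\end{lemma}
\begin{proof}
By (F5), the coefficients of negative powers of $z$ in the coordinates of $g$ lie in every prime at which $\bG$ is anisotropic. The intersection of these primes is $I$.
\end{proof}

\begin{lemma}\label{lm:field}
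Let $G$ be simple and simply-connected over a field $k$. A $G$-bundle over $\P^1_k$ that is trivial at a rational point is trivial away from any closed point $y$.
\end{lemma}
\begin{proof}
By (F4) we may assume that $G$ is isotropic, that $y\ne\infty$, and that the bundle is $\cE_g$ with $g\in G(k((s)))$. By (F5) we may take $g$ to be a product of elements of $\bU_{\pm\lambda}(k((s)))$. The functions regular away from $\{y,\infty\}$ are dense in $k((s))$, and $G(k[[s]])$ is open. Approximating the factors of $g$, we find $\gamma\in G(\P^1_k-\{y,\infty\})$ with $\gamma^{-1}g$ integral.
\end{proof}

\begin{lemma}[{cf.~\cite[Prop.~4.1]{FP}}]\label{lm:Z}
Let $\bG$ be semi-simple over a local ring $A$. There is a monic $p\in A[t]$ of positive degree such that $p(0)$ and $p(1)$ are units, $Z=\{p=0\}$ is \'etale over $A$, and $\bG_Z$ is split.
\end{lemma}
\begin{proof}
There is a maximal torus in $\bG$~\cite[Exp.~XIV, Cor.~3.20]{SGA3}. The scheme $Z$ of isomorphisms of its root datum with the standard one is finite \'etale over $A$ and splits $\bG$. If the residue field $k$ is infinite, the closed fiber of $Z$ embeds into $\A^1_k-\{0,1\}$. If $k$ is finite, the same holds after we multiply $Z$ by a cover whose closed fiber is a field of large prime degree over $k$. By Nakayama's lemma, any lift of the embedding is a closed embedding $Z\to\A^1_A$.
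\end{proof}

\section{Paths in group schemes}\label{s:paths}
\subsection{Localization}
\begin{lemma}\label{lm:dil}
Let $\bH$ be an affine finitely presented group scheme over $A$, let $h\in A$, and let $y$ be a finite set of variables.

{\rm(i)} If $\theta\in\bH(A_h[y])$ and $\theta(0)=1$, then for $n\gg0$ the element $\theta(h^ny)$ comes from some $\tilde\theta\in\bH(A[y])$ with $\tilde\theta(0)=1$.

{\rm(ii)} If $\theta_1,\theta_2\in\bH(A[y])$ agree at $y=0$ and over $A_h[y]$, then $\theta_1(h^ny)=\theta_2(h^ny)$ for $n\gg0$.
\end{lemma}
\begin{proof}
The direct limit of copies of $A[y]$ under $y\mapsto hy$ is $A\times_{A_h}A_h[y]$. The functor $\bH$ commutes with this limit and with the fiber product.
\end{proof}

If a path lifts along a surjection of rings, then it lifts to a path: divide the lift by its value at $0$. We use this without comment.

\begin{lemma}\label{lm:lg}
Let $C'\to C$ be a surjection, $\bG$ a reductive $C'$-group scheme, and $g$ a path over $C$. Assume that for every maximal ideal $\fm\subset C$, with preimage $\fm'$, the image of $g$ over $C_\fm$ lifts to $C'_{\fm'}$. Then $g$ lifts to a path over $C'$.
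\end{lemma}
\begin{proof}
Given $\fm$, there is a lift $g_h\in\bG(C'_h[t])$ for some $h\notin\fm'$. Apply Lemma~\ref{lm:dil}(i) over $C'[t]$ to $g_h(t+y)g_h(t)^{-1}$, and then Lemma~\ref{lm:dil}(ii) over $C[t]$. We find that for some $n$ the element $g(t+h^ny)g(t)^{-1}\in\bG(C[t,y])$ lifts to some $\theta\in\bG(C'[t,y])$.

Choose finitely many such triples $(h_i,n_i,\theta_i)$ and elements $c_i\in C'$ so that $\sum_{i=1}^rc_ih_i^{n_i}$ maps to $1\in C$. Set $a_i=\sum_{j\le i}c_jh_j^{n_j}$. Then $g(t)$ is the product of the elements $g(a_it)g(a_{i-1}t)^{-1}$ for $i=r,\dots,1$. The $i$-th factor lifts to $\theta_i(a_{i-1}t,c_it)$.
\end{proof}

\subsection{Lifting unipotent elements}
\begin{lemma}\label{lm:tori}
Let $S'\to S$ be a surjection of local rings with infinite residue field. Let $\bG$ be semi-simple over $S'$, and let $d$ be the order of the automorphism group of its root datum. For every co-character $\lambda$ of $\bG_S$ and every $a\in S^\times$, the element $\lambda(a)^d$ lifts to $\bG(S')$.
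\end{lemma}
\begin{proof}
A maximal torus $\bT$ of the centralizer of $\lambda$ is a maximal torus of $\bG_S$ containing the image of $\lambda$. We first lift $\bT$ to $S'$. For this we may pass to the adjoint group, where no root has zero differential.

Let $\mathcal Q$ be the scheme of pairs $(T,X)$, where $T$ is a maximal torus and $X\in\Lie T$ is killed by the differential of no root. It is smooth of relative dimension $\dim\bG$, and the projection $\mathcal Q\to\fg$ is an open embedding. Indeed, it is \'etale because $[\fg,X]+\Lie T=\fg$. It is injective on geometric points because $\ker(\ad X)=\Lie T$, so that $T$ is the neutral component of the centralizer of $X$. As the residue field is infinite, there is a point $(\bT,X)\in\mathcal Q(S)$. Since $S'$ is local, any lift of $X$ to $\fg$ lies in $\mathcal Q(S')$. This gives a torus $\bT'$ lifting $\bT$.

As in Lemma~\ref{lm:Z}, $\bT'$ is split by a finite \'etale $S'$-algebra $B'$ of degree $d$. The kernel of $B'\to B:=B'\otimes_{S'}S$ lies in the Jacobson radical, so $\lambda(a)\in\bT(B)$ lifts to $\bT'(B')$. The norm of this lift from $B'$ to $S'$ lifts $\lambda(a)^d$.
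\end{proof}

\begin{proposition}\label{pr:lift}
Let $C'\to C$ be a surjection and $\bG$ a simple $C'$-group scheme. Assume that $\fg$ is generated by velocities of paths over $C'$. Then for every co-character $\lambda$ of $\bG_C$, every $u\in\bU_\lambda(C)$ lifts to $\bG(C')$.
\end{proposition}
\begin{proof}
It is enough to lift the path $u(t)=\lambda(t)u\lambda(t)^{-1}$. By Lemma~\ref{lm:lg} we may assume that $C'$ and $C$ are local. Choose paths $g_1,\dots,g_n$ whose velocities form a basis of $\fg$. The morphism
\[
\sigma:\A^n_{C'}\to\bG,\qquad \sigma(x)=g_1(x_1)\cdots g_n(x_n)
\]
is \'etale along the zero section. Let $d\ge2$ be as in Lemma~\ref{lm:tori}. Since $u(s^{d-1})\equiv1\bmod s$, we have $u(s^{d-1})=\sigma(b)$ for some $b\in sC[[s]]^n$. Consider the following path over $C((s))$, in the variable $y$:
\[
w(y)=\lambda(s)^{-d}\,\sigma(yb)\,\lambda(s)^d .
\]
It satisfies $w(1)=u(s^{-1})$.

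All residue fields of $C((s))$ are infinite, because $s^m-1$ is a unit for every $m\ge1$. By Lemma~\ref{lm:tori}, $\lambda(s)^d$ lifts along the localization of $C'((s))\to C((s))$ at each maximal ideal of $C((s))$. Clearly $\sigma(yb)$ lifts as well. By Lemma~\ref{lm:lg} the path $w$ lifts to $C'((s))$. Thus $u(s^{-1})=u(t)$ lifts to some $g\in\bG(C'((s)))$.

The bundle $\cE_g$ over $\P^1_{C'}$ is trivial over $\P^1_C$ and along the zero section. By (F1) it is trivial. Hence $g=g_-g_+$, where $g_+\in\bG(C'[[s]])$ and $g_-\in\bG(C'[t])$, and we may assume that $g_-(0)=1$. Over $C$ the element $g_-^{-1}u(t)$ lies in $\bG(C[t])\cap\bG(C[[s]])=\bG(C)$ and equals $1$ at $t=0$. So $g_-$ lifts $u(t)$.
\end{proof}

\subsection{Descent from an \'etale neighborhood}
The first lemma says that an \'etale neighborhood of a closed subscheme is also an \'etale neighborhood of a principal one containing it.

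\begin{lemma}\label{lm:principal}
Let $J$ be an ideal in the Jacobson radical of $A$, and let $B$ be an \'etale $A$-algebra with $B/JB=A/J$. After inverting an element of $B$ that is a unit modulo $J$, we have $B/fB=A/fA$ for some $f\in J$.
\end{lemma}
\begin{proof}
By Zariski's main theorem, $\spec B$ is open in $\spec B'$ with $B'$ finite over $A$. Then $B'/JB'=(A/J)\times B''$, the first factor being $B/JB$. Let $b\in B'$ lift $(1,0)$. By Nakayama's lemma, the $A$-module $B'$ is generated by $b$ and by lifts of $n$ generators of $B''$, for some $n$. The Cayley--Hamilton theorem gives a monic $P\in A[x]$ with $P(b)=0$ and $P\equiv(x-1)x^n\bmod J$.

Set $f=P(1)\in J$. Modulo $f$ we have $P=(x-1)P_1$, where $P_1(1)$ is a unit. Therefore $B_1=B'/(f,b-1)$ is a direct factor of $B'/fB'$, and $B_1/JB_1=A/J$. The closed points of $\spec B_1$ lie over $\spec A/J$, so $\spec B_1\subset\spec B$. Thus $B_1$ is finite \'etale of degree one over $A/fA$. It remains to invert a lift to $B$ of the idempotent defining $B_1$.
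\end{proof}

\begin{lemma}\label{lm:descent}
Let $A\to B$ be flat, with $A/fA=B/fB$, and let $\bG$ be reductive over $A$. Let $\cE$ and $\cE'$ be framed bundles over $\A^1_A$ with trivializations $\tau$ and $\tau'$ over $\A^1_{A_f}$. Let $\alpha:\cE\to\cE'$ be an isomorphism over $\A^1_B$, and define a path $g$ over $B_f$ by $\alpha(\tau)=\tau'g$. Assume that $g$ lifts along a surjection $C\to B_f$, where $C$ is a polynomial $A_f$-algebra in some set of variables. Then there is an isomorphism $\cE\to\cE'$ over $\A^1_A$ congruent to $\alpha$ modulo $f$.
\end{lemma}
\begin{proof}
The kernel and the cokernel of $A\to A_f$ are $f$-power torsion modules, so they do not change under $\otimes_AB$. Hence $A=A_f\times_{B_f}B$. Also, $B_f=A_f+f^nB$ for all $n$.

By assumption $g(t)=\sigma(b,t)$, where $\sigma\in\bG(A_f[x_1,\dots,x_m,t])$, $\sigma(x,0)=1$, and $b\in B_f^m$. Let $\beta(x)$ be the isomorphism $\cE\to\cE'$ taking $\tau$ to $\tau'\sigma(x,t)$, so that $\beta(b)=\alpha$ over $B_f$. Let $\bH=\Aut(\cE)$, a group scheme over $A[t]$. The element
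\[
\theta(y)=\beta(b)^{-1}\beta(b+y)\in\bH(B_f[t][y])
\]
is trivial at $y=0$ and at $t=0$. By both parts of Lemma~\ref{lm:dil}, for some $n$ the element $\theta(f^ny)$ comes from a $\tilde\theta\in\bH(B[t][y])$ with the same two properties.

Choose $c\in B^m$ such that $b+f^{n+1}c$ is the image of some $b'\in A_f^m$. The isomorphisms $\alpha\circ\tilde\theta(fc)$ over $B[t]$ and $\beta(b')$ over $A_f[t]$ agree over $B_f[t]$. The scheme of isomorphisms is affine over $A[t]$, so they glue. Finally, $\tilde\theta(fc)\equiv1\bmod f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:paths}}
\begin{lemma}\label{lm:span}
Let $G$ be an isotropic simple simply-connected group over a field $k$. The subspaces $\Lie\bU_\lambda$, where $\lambda$ ranges over the co-characters of $G$, span $\Lie G$.
\end{lemma}
\begin{proof}
The span $W$ is stable under $G(k)$. Over $\bar k$ the Lie algebra is spanned by the root vectors $e_\alpha$ and the elements $H_\alpha=[e_\alpha,e_{-\alpha}]$ with $\alpha$ simple, because $G$ is simply-connected.

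If $k$ is infinite, then $G(k)$ is dense, so $W_{\bar k}$ is a $G$-stable ideal. For non-trivial dominant $\lambda$, both the highest root and the highest short root occur in $\bU_\lambda$. Hence $W_{\bar k}$ contains all $e_\alpha$, and thus all $H_\alpha$.

If $k$ is finite, then $G$ is quasi-split. Taking $\lambda$ regular, we see that $W_{\bar k}$ contains all $e_\alpha$. There is $u\in\bU_\lambda(k)$ whose coordinates at all simple roots are non-zero. For simple $\alpha$ we have $\mathrm{Ad}(u)e_{-\alpha}\equiv e_{-\alpha}+cH_\alpha$ modulo $\Lie\bU_\lambda$, with $c\ne0$. So $H_\alpha\in W_{\bar k}$.
\end{proof}

The velocities of paths over $A$ form a submodule $M\subset\fg$: one can multiply paths and rescale $t$. By Lemma~\ref{lm:dil}(i), the formation of $M$ commutes with localization. If $M=\fg$, then every fiber of $\bG$ has a non-constant path, so it is isotropic by (F5). The lifting statement then follows from Proposition~\ref{pr:lift}.

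Assume that $\bG$ is everywhere isotropic but $M\ne\fg$. Localize at a minimal prime of the support of the finitely generated module $\fg/M$. Now $A$ is local, with maximal ideal $\fm$ and residue field $k$, and $M_f=\fg_f$ for all $f\in\fm$.

Let $\lambda$ be a co-character of $\bG_k$ and $X\in\Lie\bU_\lambda$. The scheme of co-characters is smooth~\cite[Exp.~XI, Cor.~4.2]{SGA3}. So there is an \'etale $A$-algebra $B$ with $B/\fm B=k$ over which $\lambda$ lifts and there is a path $g\in\bU_\lambda(B[t])$ with velocity congruent to $X$ modulo $\fm$. By Lemma~\ref{lm:principal} we may assume that $B/fB=A/fA$ with $f\in\fm$.

Choose a surjection $C\to B_f$ from a polynomial $A_f$-algebra. Since $M_f=\fg_f$, Proposition~\ref{pr:lift} applies to $C[t]\to B_f[t]$ and shows that $g$ lifts. Lemma~\ref{lm:descent}, applied to the trivial bundles, gives a path over $A$ congruent to $g$ modulo $f$. Thus $X$ is in the image of $M$ in $\fg/\fm\fg$. By Lemma~\ref{lm:span} and Nakayama's lemma $M=\fg$, a contradiction. \qed

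\section{Proofs of the criteria of triviality}\label{s:triv}
\subsection{Proof of Theorem~\ref{th:Y}}
By (F2), applied over $U$ and over $Y$, the bundle $\cE$ is trivial along $0\times U$ and over $Y$. Choose a trivialization over $D_Y$.

If $\cE$ is trivial away from $Y$, then $\cE\simeq\cE_g$ for some $g\in\bG(\dot D_Y)$. If moreover $Y_u\subset N(\bG_Y)$, then $g$ is integral over $Y_u$ by Lemma~\ref{lm:integral}, so $\cE_u$ is trivial.

Conversely, for each closed point $u$ with $\cE_u$ non-trivial choose $y\in Y_u-N(\bG_Y)$. By Lemma~\ref{lm:field} and (F5), there is a product $e_y$ of elements of $\bU_{\pm\lambda}(k(y)((z)))$ such that the modification of $\cE_u$ by $e_y$ is trivial. Set $e_y=1$ at the other closed points of $Y$. We claim that $(e_y)$ lifts along the surjection
\[
C'=\cO(Y)((z))\to C=\prod_yk(y)((z)).
\]
Indeed, $(e_y)$ is a product of values of paths over $C$, each of which lies in some $\bU_{\pm\lambda}$ at one of the chosen points $y$ and is trivial at all other points. The local ring of $C'$ corresponding to a chosen $y$ is an $\cO_{Y,y}$-algebra, so $\bG$ is everywhere isotropic over it. Thus these paths lift locally by Theorem~\ref{th:paths}, and globally by Lemma~\ref{lm:lg}.

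Let $e$ be a lift of $(e_y)$. The bundle $\cE^e$ has trivial closed fibers and is trivial along $0\times U$, so it is trivial by (F1). It coincides with $\cE$ away from $Y$. \qed

\subsection{Proof of Theorem~\ref{th:triv}}
If $\hat\cE$ is trivial over $\A^1_U$, then $\hat\cE'\simeq\cE_g$ with $g\in\bG'(\cO(U')((s)))$, and the condition follows from Lemma~\ref{lm:integral}. We prove the converse.

First let $\bG$ be simple and simply-connected. Here we assume only that $\hat\cE$ is trivial along \emph{one} of the sections $0$, $\infty$, and that $\hat\cE_x$ is trivial for $x\in N(\bG)$ (cf.~(F4)). Over the local ring at a point $x$, either the closed fiber of $\hat\cE$ is trivial or $\bG$ is everywhere isotropic. By Theorem~\ref{th:Y} with $Y=\infty$ and by (F3), $\hat\cE|_{\A^1_U}$ is a pullback from $U$. By symmetry, so is the restriction to $\P^1_U-(0\times U)$. Hence the restrictions of $\hat\cE$ to the sections $0$, $1$, $\infty$ are isomorphic, and therefore trivial. It follows that $\hat\cE|_{\A^1_U}$ is trivial.

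The general case is reduced to this one by a method used in~\cite{CF}. Let $\mu$ be the kernel of the central isogeny $\tilde\bG=\bG^{\rm sc}\times\mathrm{rad}(\bG)\to\bG$, and let $d\geq1$ kill $\mu$. Set $S=U\times\A^1_y$, and define $\varphi:\P^1_S\to\P^1_U$ by $t\mapsto t^d+y$. The restriction of $\varphi^*\hat\cE$ to $t=0$ is $\hat\cE|_{\A^1_U}$, written in the coordinate $y$. So it suffices to trivialize $\varphi^*\hat\cE$ over $\A^1_S$.

For $\pi:\P^1_U\to U$ we have $R^1\pi_*\mu=0$, and a map of degree $d$ acts on $R^2\pi_*\mu$ as multiplication by $d$, that is, by zero (see~\cite[Sect.~3]{CF}). Thus the obstruction in $H^2(\P^1_S,\mu)$ to lifting $\varphi^*\hat\cE$ to $\tilde\bG$ comes from $S$. It vanishes along $\infty$, so it is zero. After twisting by a $\mu$-bundle over $S$, we obtain a lift that is trivial along $\infty$.

The $\mathrm{rad}(\bG)$-component of the lift is induced from $\cO(1)$ by a co-character, so it is trivial over $\A^1_S$. The $\bG^{\rm sc}$-component amounts to a $(\bG')^{\rm sc}$-bundle over $\P^1_{S'}$, where $S'=U'\times\A^1_y$, lifting the pullback of $\hat\cE'$. Since $N(\bG'_{S'})$ maps into $N(\bG')$, its fibers over $N(\bG'_{S'})$ are trivial by (F4). By the first case it is trivial over $\A^1_{S'}$. \qed

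\section{A proof of Theorem~\ref{th:class}}\label{s:class}
In this section $\bG$ is simple and simply-connected over a ring $A$, and $I$ is the ideal of $N=N(\bG)$.

\subsection{Paths near the anisotropic locus}
By (F5), every path over $A$ is trivial modulo $I$. We show that, to first order, there is no other restriction. If $X\in\fg$ and $a^2=0$ in some $A$-algebra, we write $1+aX$ for the corresponding point of $\bG$.

\begin{proposition}\label{pr:inf}
For all $f\in I$ and $X\in\fg$ there is a path $\rho(v)$ over $A$ with $\rho(v)\equiv1+fvX\bmod f^2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:lg}, applied to $A\to\bar A=A/f^2A$, we may assume that $A$ is local and $f$ is not a unit. Take $p$ and $Z$ from Lemma~\ref{lm:Z}. By Theorem~\ref{th:paths}, $X$ is the velocity of a path $g$ over $\cO(Z)$. The function $\phi=p(1)t/p(t)$ is regular on $\P^1_A-Z$, with $\phi(0)=0$ and $\phi(1)=1$. Set
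\[
e=g(fv\phi)\in\bG\bigl(\cO(Z)[v]((z))\bigr).
\]
The bundle $\cE_e$ over $\P^1_{A[v]}$ is trivial modulo $f$, and $f$ vanishes on $N(\bG_{A[v]})$. By Theorem~\ref{th:triv} it is trivial over $\A^1_{A[v]}$. Thus there is $\gamma\in\bG(A[v,t,p^{-1}])$ with $\gamma^{-1}e$ integral and $\gamma|_{t=0}=1$.

Modulo $f^2$, the element $e$ is the expansion of $\gamma_0=1+fv\phi X$, which is regular on $\P^1_{\bar A[v]}-Z$. Hence $\delta=\gamma^{-1}\gamma_0$ is a path in $t$ over $\bar A[v]$. We claim that it lifts to $A[v]$.

Let $S$ be the local ring of $A[v]$ at a maximal ideal containing $f$. By (F1), $\cE_e$ is trivial over $\P^1_S$. So there is $\gamma_1\in\bG(\P^1_S-Z)$ with $\gamma_1^{-1}e$ integral and $\gamma_1|_{t=0}=1$. Modulo $f^2$, the element $\gamma_0^{-1}\gamma_1$ is regular on the whole projective line, so it equals $1$. Therefore $\gamma^{-1}\gamma_1$ lifts $\delta$ to $S$, and the claim follows from Lemma~\ref{lm:lg}.

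Let $\tilde\delta$ be a lift. The value of $\gamma\tilde\delta$ at $t=1$ is an element of $\bG(A[v])$ lifting $1+fvX$.
\end{proof}

\subsection{Lifting bundles and isomorphisms over local rings}
\begin{proposition}\label{pr:local}
Let $A$ be local, let $J$ be a proper ideal, and let $\bar A=A/J$. Let $Z$ be as in Lemma~\ref{lm:Z}.

{\rm(i)} Every framed bundle over $\P^1_{\bar A}$ extends to a framed bundle over $\P^1_A$ trivial away from $Z$.

{\rm(ii)} Assume that $\bG$ is everywhere isotropic. Let $\cE$ and $\cE'$ be framed bundles over $\P^1_A$, and let $\psi$ be an isomorphism between them over $\P^1_{\bar A}$. Then the restriction of $\psi$ to $\A^1_{\bar A}$ lifts to an isomorphism over $\A^1_A$.
\end{proposition}
\begin{proof}
Set $O=\cO(Z)$ and $\bar O=O/JO$. The group $\bG_Z$ is split; let $x_\alpha$ be its root homomorphisms. Let $\mathfrak b$ be an ideal in the Jacobson radical of the semi-local ring $O[[z]]$. An element of $\bG(O[[z]])$ trivial modulo $\mathfrak b$ lies in the big cell. Moreover, for $a\in\mathfrak b$ a computation in $SL(2)$ gives
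\[
\alpha^\vee(1+a)=x_\alpha(a)\cdot x_{-\alpha}(1)\,x_\alpha\Bigl(\frac{-a}{1+a}\Bigr)\,x_{-\alpha}(-1)\cdot x_{-\alpha}(-a).
\]
Since $\bG$ is simply-connected, such an element is a product of conjugates of elements $x_\alpha(a)$ with $a\in\mathfrak b$. Over a field a split simply-connected group is generated by root elements. Taking $\mathfrak b$ to be the Jacobson radical, we see that $\bG(O[[z]])$ is generated by root elements. The same holds over $\bar O$, so $\bG(O[[z]])\to\bG(\bar O[[z]])$ is surjective.

Let $\cE$ be a framed bundle over $\P^1_A$. By (F2) it has a trivialization $\sigma$ over $D_Z$. By Lemma~\ref{lm:field} some modification of its closed fiber along $Z$ is trivial. This modification is given by a product of root elements, which we lift to a product of root elements $e\in\bG(O((z)))$. By (F1), $\cE^e$ has a trivialization $\tau$, unique as a framed trivialization. We have $\sigma e=\tau\kappa$ with $\kappa$ integral. Thus $\cE\simeq\cE_g$, where $g=\kappa e^{-1}$.

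(i) Apply this argument over $\bar A$. Then $g$ is a product of root elements, so it lifts to $O((z))$.

(ii) By the surjectivity noted above, we can choose a trivialization $\sigma'$ of $\cE'$ over $D_Z$ that lifts $\psi(\sigma)$. The closed fibers of $\cE^e$ and $(\cE')^e$ are isomorphic, so the latter bundle also has a trivialization $\tau'$, and $\sigma'e=\tau'\kappa'$ with $\kappa'$ integral. By uniqueness $\psi(\tau)=\tau'$ over $\bar A$. Hence $c=\kappa'\kappa^{-1}$ is trivial over $\bar O[[z]]$, and
\[
\sigma=\tau g,\qquad\sigma'=\tau'cg.
\]
Choose $n$ so large that conjugation by $g^{-1}$ takes the elements of $\bG(O[[z]])$ trivial modulo $z^n$ to integral elements. Set $C=O[[z]]/(z^n)=A[t]/(p^n)$.

Over $C$ we can write $c=\prod_ik_ix_{\alpha_i}(a_i)k_i^{-1}$, where $k_i\in\bG(C)$ and $a_i\in JC$. By Theorem~\ref{th:paths}, applied to $A[t][y]\to C[y]$, the path $k_ix_{\alpha_i}(y)k_i^{-1}$ lifts to a path $w_i(y)$ over $A[t]$. As $t$ is invertible in $C$, we can lift $a_i$ to $\tilde a_i\in tJA[t]$. The element $\gamma=\prod_iw_i(\tilde a_i)\in\bG(A[t])$ is trivial modulo $tJ$ and congruent to $c$ modulo $z^n$.

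Define an isomorphism $\cE\to\cE'$ over $\A^1_A-Z$ by $\tau\mapsto\tau'\gamma$. It takes $\sigma$ to $\sigma'g^{-1}(c^{-1}\gamma)g$, so it extends across $Z$. It respects the framings and lifts $\psi$.
\end{proof}

Theorem~\ref{th:class}(ii) is part (i) of this proposition with $J=I$; it is vacuous if $N$ is empty.

\subsection{Proof of Theorem~\ref{th:class}(i)}
Let $\cE$ and $\cE'$ be framed bundles over $\P^1_A$. By (F2) they are trivial along $\infty$ locally on $U$. So an isomorphism over $\A^1_A$ is locally given near $\infty$ by an element of $\bG(A((s)))$. By Lemma~\ref{lm:integral}, its restriction to $\A^1_N$ extends to $\P^1_N$.

Conversely, assume that there is an isomorphism over $\P^1_N$.

\smallskip\emph{Step 1. Reduction to rings of finite type.}
There is an isomorphism $\psi$ over $\P^1_{A/J}$ for some ideal $J=(f_1,\dots,f_r)\subset I$. The group scheme $\bG$ is everywhere isotropic over each $A_{f_j}$. By Theorem~\ref{th:paths}, this is witnessed by finitely many paths whose velocities generate the Lie algebra. All these data descend to a finitely generated subring of $A$. Hence we may assume that $A$ is of finite type over $\mathbb Z$ and that $J\subset I$.

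\smallskip\emph{Step 2. A family of modifications.}
Let $\bH$ be the automorphism group scheme of $\cE|_{\infty\times U}$, and let $X_1,\dots,X_n$ generate $\fh=\Lie\bH$. By (F4) the fibers of $\bH$ are isomorphic to those of $\bG$, so $N(\bH)=N$. By smoothness we can identify $\cE$ over $A[[s]]$ with the pullback of $\cE|_{\infty\times U}$. We can then modify $\cE$ at $\infty$ by elements of $\bH(A((s)))$.

Choose $m$ with $H^1(\P^1_A,\ad\cE(m\infty-0))=0$, where $0$ and $\infty$ denote the two divisors. By Proposition~\ref{pr:inf} there are paths $\rho_{ja}$ in $\bH$ with $\rho_{ja}(x)\equiv1+f_jxX_a\bmod f_j^2$. For variables $v=(v_{jai})$ set
\[
e(v)=\prod_{j,a}\rho_{ja}\Bigl(\sum_{i=1}^mv_{jai}s^{-i}\Bigr).
\]
Let $\cE(v)$ be the modification of $\cE$ by $e(v)$. It is a framed bundle over $\P^1_{A[v]}$, identified with $\cE$ over $\A^1$ and also modulo $J$. Let $W$ be the $A[v]$-scheme of isomorphisms $\cE(v)\to\cE'$ of framed bundles over $\P^1$. It is affine and of finite type.

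\smallskip\emph{Step 3. The scheme $W$ has a point over the $J$-adic completion of $A$.}
The coordinates of $\rho_{ja}(x)^{-1}\rho_{ja}(x+y)$ agree with those of $1+f_jyX_a$ modulo $(y)\cap(f_j^2)=(f_j^2y)$. Also, for $q\ge1$, elements trivial modulo $J^q$ commute with elements trivial modulo $J$, up to $J^{q+1}$. Therefore, if $v$ has entries in $A$ and $\delta$ has entries in $J^{q-1}$, then
\begin{equation}\label{eq:cong}
e(v+\delta)\equiv e(v)(1+\xi)\bmod J^{q+1},\qquad \xi=\sum_{j,a,i}f_j\delta_{jai}s^{-i}X_a .
\end{equation}
We construct inductively vectors $v_q$ over $A$ and isomorphisms $\psi_q:\cE(v_q)\to\cE'$ modulo $J^q$, starting with $v_1=0$ and $\psi_1=\psi$. The obstruction to lifting $\psi_q$ modulo $J^{q+1}$ lies in
\[
H^1\bigl(\P^1_A,\ad\cE(-0)\otimes_AJ^q/J^{q+1}\bigr).
\]
By~\eqref{eq:cong}, replacing $v_q$ by $v_q+\delta$ does not change $\cE(v_q)$ modulo $J^q$, and it changes the obstruction by the class of the polar part $\xi$, up to sign. By the choice of $m$, every class is represented by an element of $\bigoplus_{i=1}^ms^{-i}\fh\otimes_AJ^q/J^{q+1}$. Every such element is of the form $\xi$. So we can kill the obstruction, and we obtain $v_{q+1}\equiv v_q\bmod J^{q-1}$ and a lift $\psi_{q+1}$ of $\psi_q$. The reductions of $(v_{q+1},\psi_{q+1})$ modulo $J^q$ form a compatible system of points of the affine scheme $W$.

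\smallskip\emph{Step 4. Descent.}
The ring $A$ is excellent, so by Artin--Popescu approximation~\cite[Tag~0AH5]{SP} the scheme $W$ has a point over the henselization of $(A,J)$. Set $A'=(1+J)^{-1}A$. We get a point of $W$ over an \'etale $A'$-algebra $B$ with $B/JB=A/J$. It consists of a vector $v$ over $B$ and an isomorphism $\cE(v)\to\cE'$ over $\P^1_B$. The latter restricts to an isomorphism $\alpha:\cE\to\cE'$ over $\A^1_B$.

By Lemma~\ref{lm:principal} we may assume that $B/fB=A'/fA'$ with $f\in JA'$. Over $A'_f$ the group scheme $\bG$ is everywhere isotropic. By the first case in the proof of Theorem~\ref{th:triv}, both bundles are trivial over $\A^1_{A'_f}$.

We check the lifting hypothesis of Lemma~\ref{lm:descent}. By Lemma~\ref{lm:lg}, it suffices to lift $\alpha$ along each surjection $S'\to S$ of local $A'_f$-algebras, where $S$ is a local ring of $B_f$. Lift $v$ to a vector $v'$ over $S'$. The bundles $\cE(v')$ and $\cE'$ are isomorphic over $\P^1_S$. By Proposition~\ref{pr:local}(ii) this isomorphism lifts over $\A^1_{S'}$, where $\cE(v')=\cE$. This is the required lift. Lemma~\ref{lm:descent} now gives an isomorphism $\cE\to\cE'$ over $\A^1_{A'}$, and hence over $\A^1_{A_h}$ for some $h\in1+J$.

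Finally, apply Lemma~\ref{lm:descent} to $A\to A_h$ and $f=1-h\in J$. As before, the bundles are trivial over $\A^1_{A_f}$. The lifting hypothesis again follows from Lemma~\ref{lm:lg}: this time $h$ is invertible in $S'$, so $S'$ is an $A_{fh}$-algebra and the path is already defined over it. We obtain an isomorphism over $\A^1_A$. \qed

\section{Bundles over regular schemes}\label{s:reg}
\subsection{Proof of Theorem~\ref{th:reg}}
Let $U=\spec A$. If $\dim U\ge2$, let $R$ be a two-dimensional local ring of $U$, with regular parameters $a,b$. By Lemma~\ref{lm:Z}, $\bG$ splits over a finite \'etale algebra $R[\theta]$. A minimal prime $\fp\subset R[\theta]$ over $a-\theta b$ has height one, so $b\notin\fp$. Then $\theta=a/b$ in $k(\fp)$, so $\fp$ has the same residue field as its image in $U$. Thus $\bG$ is isotropic at that point.

Assume that $\bG$ is isotropic at $x$ and anisotropic at the generic point, and set $R=\cO_{U,x}$. By (F4) there is a non-trivial framed bundle over $\P^1_x$. By Proposition~\ref{pr:local}(i) it extends to a bundle over $\P^1_R$ trivial away from $\{p=0\}$. By Theorem~\ref{th:triv} the extension is non-trivial over $\A^1_R$. Spread it out to $\A^1_{A_h}$, where $h(x)\ne0$, and rescale $p$ so that $p(0)=1$. After a substitution $t\mapsto h^nt$ we have $p\in1+hA[t]$. Then $\A^1_U$ is covered by $\A^1_{A_h}$ and $\{p\ne0\}$, and we glue our bundle with the trivial bundle over the second set. The result is generically trivial and trivial along $0\times U$, but it is not trivial. Hence it is not a pullback from $U$.

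Now let $\bG$ be isotropic at the generic point, and let $\cE$ be a generically trivial bundle over $\A^1_U$. By (F3) it suffices to show that $\cE$ is trivial when $U$ is local. By (F4), there is $f\ne0$ such that $\cE$ is trivial over $\A^1_{A_f}$ and $\bG_{A_f}$ has a proper parabolic subgroup scheme. By Popescu's theorem~\cite[Tag~07GC]{SP} we may assume that all the data are defined over a smooth integral affine variety $X$, and that $U=\spec\cO_{X,x}$ for a closed point $x$ with $f(x)=0$. As in Corollary~\ref{cor:tri}, $\bG$ is everywhere isotropic.

Panin's geometric theorem~\cite[Thm.~1.2]{Pan} provides a monic $h\in A[w]$, an \'etale morphism of affine schemes $Y\to\A^1_U=\spec A[w]$ that is an isomorphism over $\{h=0\}$, a lift $\delta:U\to Y$ of the zero section, and a morphism $q:Y\to X$. They have the following properties: $q(Y_h)\subset X_f$, the composition $q\delta$ is the canonical morphism, and there is an isomorphism $(\bG_U)_Y\simeq q^*\bG$ that is the identity along $\delta$.

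The pullback of $\cE$ to $Y\times\A^1_t$ is thus a $\bG_U$-bundle trivial over $Y_h\times\A^1_t$. Glue it with the trivial bundle over $\{h\ne0\}\times\A^1_t$. We get a bundle over the line $\A^1_w$ over $A[t]$ that is trivial away from $\{h=0\}$ and restricts to $\cE$ at $w=0$. It is trivial by Theorem~\ref{th:triv}, applied over $A[t]$. \qed

\subsection{Proof of Corollary~\ref{cor:spin}}
By a theorem of Tits (\cite{Tits}, see also~\cite[Sect.~2]{Ofek}), $G$ has an anisotropic strongly inner form over some extension of $k$ if and only if its type is not $A_n$, $C_n$, or $D_5$. If such a form exists, we may take the extension to be finitely generated. Spread the corresponding $G$-bundle out over a smooth variety, localize at a closed point, and apply~\cite[Thm.~3]{Fed}.

In the remaining cases, let $\cE$ be a $G$-bundle over $\A^1_U$, and let $\cE_0$ be its restriction to $0\times U$. Twisting by $\cE_0$ turns $\cE$ into an $\Aut(\cE_0)$-bundle trivial along $0\times U$. Over a field of characteristic zero, every bundle over the affine line under a connected reductive group is a pullback from the field~\cite{RR}. So the twisted bundle is generically trivial. By the theorem of Tits, $\Aut(\cE_0)$ is isotropic at the generic point of $U$, and Theorem~\ref{th:reg} applies. \qed

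\end{document}
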